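\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\Pr{\mathrm{Pr}}
\def\cL{\mathcal{L}}
\def\eps{\epsilon}
\def\vt{\vartheta}

\begin{document}
\title[Stable mixed modes in Rayleigh--B\'enard convection]{Pattern Selection in Rayleigh--B\'enard Convection: the Sharp Prandtl Number for Stable Mixed Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article determines which patterns can be stable at the onset of three-dimensional Rayleigh--B\'enard convection in a free-slip box. Sengul and Wang treated two critical modes of equal wave number and concluded, partly from computations, that only pure modes are stable. We treat any number of critical modes with a common wave number, and also two critical modes with different wave numbers. These cases include every box outside a discrete set. We prove that a stable pattern contains at most two modes, and only one if the Prandtl number satisfies $\Pr\le \Pr_*=(72+4\sqrt{1419})/73\approx3.05$. This number is sharp: for each $\Pr>\Pr_*$ there are infinitely many boxes in which all the stable bifurcated states are mixed.
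\end{abstract}
\maketitle

\section{Introduction}
Convection in a fluid heated from below is a standard testing ground for theories of pattern selection. For an infinite layer, the weakly nonlinear theory goes back to Malkus and Veronis \cite{MV} and to Schl\"uter, Lortz and Busse \cite{SLB}, who found that rolls are preferred. In a container the walls decide which modes become critical, and there may be no roll among them.

The type of the first transition is known. Ma and Wang \cite{MW04,MW07} proved that it is continuous, and that the bifurcated attractor is a homological $(m-1)$-sphere, where $m$ is the number of critical modes. Their result does not say which states on this attractor are stable.

Sengul and Wang \cite{SW} studied that question in a free-slip box, for $m=2$ and equal wave numbers. They proved that mixed modes are unstable if one of the critical modes is a roll. For two rectangles they reached the same conclusion from computations. Different wave numbers have been treated for parallel rolls by Knobloch and Guckenheimer \cite{KG} and Busse and Or \cite{BO}, for a two-dimensional no-slip box by Sengul, Shen and Wang \cite{SSW}, and for the $1:\sqrt2$ interaction on a square lattice by Podvigina and Ashwin \cite{PA}. Podvigina \cite{P} studied the stability of rolls in the infinite stress-free layer, and Florio \cite{F} studied three interacting modes in porous boxes. We know of no earlier result that settles the case of two rectangles, or that applies to arbitrary $m$.

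Our objective is to find the stable patterns for all Prandtl numbers in the following two cases:
\begin{itemize}
\item[(a)] $m$ is arbitrary and the critical modes have a common wave number;
\item[(b)] $m=2$ and the wave numbers are different.
\end{itemize}
Only a discrete set of boxes is left out. In both cases a stable pattern is either a pure mode, or a superposition of exactly two rectangles that are elongated in perpendicular directions. The second kind occurs in some box if and only if $\Pr>\Pr_*\approx 3.05$. Thus the conclusion of \cite{SW} holds in much greater generality for $\Pr\le\Pr_*$, and it is false for every $\Pr>\Pr_*$.

As in \cite{SW}, we reduce the equations to a center manifold. For equal wave numbers the interaction coefficients and their symmetry are classical \cite{SLB}. For different wave numbers the reduced system need not be a gradient system, and it involves vertical vorticity, whose importance between stress-free plates was recognized by Zippelius and Siggia \cite{ZS}. The new step is an inequality for the symmetric part of the interaction matrix (Proposition~\ref{key}), valid for all the boxes in question. It rests on a concavity property of the coefficients, and on the absence of lattice points between the two critical circles. No step depends on machine computation.

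Section 2 sets up the problem and Section 3 contains the linear theory. The theorems are stated in Section 4 and proved in Section 5. Sections 6 and 7 give physical remarks and conclusions.

\section{Governing Equations and the Functional Setting}
We scale the depth to $\pi$, so that $\Omega=(0,\pi L_1)\times(0,\pi L_2)\times(0,\pi)$ and $R$ is the usual Rayleigh number divided by $\pi^4$. The velocity $\mathbf u=(u,v,w)$, temperature $\theta$ and pressure $\Pi$, measured from the conduction state, satisfy
\begin{equation}\label{main}
\begin{aligned}
\mathbf u_t+(\mathbf u\cdot\nabla)\mathbf u&=\Pr(-\nabla\Pi+\Delta\mathbf u+R\theta\mathbf e_3),\qquad \nabla\cdot\mathbf u=0,\\
\theta_t+\mathbf u\cdot\nabla\theta&=w+\Delta\theta .
\end{aligned}
\end{equation}
On each face, the normal velocity and the normal derivative of the tangential velocity vanish. Also $\theta=0$ at $z=0,\pi$, and $\partial_n\theta=0$ on the side walls. Reflection across the faces identifies these fields with periodic fields of fixed parities (see \cite{CGGKS}), so we may use Fourier series. We write $\mathbf x=(x,y)$ and $p=1/\Pr$.

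Let $H$ be the space of $\phi=(\mathbf u,\theta)\in L^2$ with $\mathbf u$ divergence-free and tangent to the boundary. Let $H_1\subset H$ consist of the $H^2$ fields that satisfy the boundary conditions. With the Leray projection $\mathcal P$, put
\[
\cL_R\phi=(\Pr\,\mathcal P(\Delta\mathbf u+R\theta\mathbf e_3),\,w+\Delta\theta),\qquad
G(\phi,\tilde\phi)=-(\mathcal P(\mathbf u\cdot\nabla)\tilde{\mathbf u},\,\mathbf u\cdot\nabla\tilde\theta),
\]
and $G_s(\phi,\tilde\phi)=G(\phi,\tilde\phi)+G(\tilde\phi,\phi)$. Then \eqref{main} reads $\phi_t=\cL_R\phi+G(\phi,\phi)$.

Let $R_c$ be the critical Rayleigh number, and let $\langle\phi,\tilde\phi\rangle$ be the spatial mean of $p\,\mathbf u\cdot\tilde{\mathbf u}+R_c\theta\tilde\theta$, extended to complex fields as a Hermitian product. Then $\cL=\cL_{R_c}$ is self-adjoint, and for real fields
\begin{equation}\label{skew}
\langle G(\phi,\tilde\phi),\hat\phi\rangle=-\langle G(\phi,\hat\phi),\tilde\phi\rangle .
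\end{equation}

\section{Linear Theory}
\subsection{Linear eigenvalue problem}
We recall the classical facts; see \cite[Section 3]{SW}. Let $\mathcal Z=L_1^{-1}\mathbb Z\times L_2^{-1}\mathbb Z$ and $\mathcal R(\rho)=(1+\rho)^3/\rho$. Then
\[R_c=\min\{\mathcal R(|k|^2): 0\ne k\in\mathcal Z\}.\]
A pair $I=(i_1,i_2)$ of non-negative integers is \emph{critical} if the minimum is attained at
\[k_I=(i_1/L_1,i_2/L_2)=|k_I|(\cos\vt_I,\sin\vt_I),\qquad 0\le\vt_I\le\pi/2 .\]
It is a \emph{roll} if $i_1i_2=0$ and a \emph{rectangle} otherwise. The number of critical pairs is $m$. Let $O_I$ be the set of the two or four vectors obtained from $k_I$ by changing the signs of its components. With $a_k=|k|^2$ and $A_k=1+a_k$, define
\[
\phi_k=\Big(\sqrt{A_k}\,\frac{ik}{a_k}\cos z,\ \sqrt{A_k}\sin z,\ \frac{\sin z}{\sqrt{A_k}}\Big)e^{ik\cdot\mathbf x},\qquad
\phi_I=|O_I|^{-1/2}\sum_{k\in O_I}\phi_k .
\]
The $\phi_I$ form an orthogonal basis of $\ker\cL$, and the mean of $w_I\theta_I$ is $1/2$. On $(\ker\cL)^\perp$ the operator $-\cL$ is positive definite. There we write
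\[\langle f,\tilde f\rangle_*=\langle f,(-\cL)^{-1}\tilde f\rangle,\qquad \|f\|_*^2=\langle f,f\rangle_* .\]

\subsection{Estimation of the critical wave numbers}
The function $\mathcal R$ decreases on $(0,\frac12]$ and increases on $[\frac12,\infty)$. Let $a\le\frac12\le b$ be the roots of $\mathcal R(\rho)=R_c$. Every critical $I$ has $|k_I|^2\in\{a,b\}$, and
\begin{equation}\label{gap}
\text{no }k\in\mathcal Z\text{ satisfies }a<|k|^2<b .
\end{equation}
Put $\eps=b-a$, $g=\sqrt{ab}$ and $\delta=(\sqrt b-\sqrt a)^2$. Decimal constants in the inequalities below are rounded in the safe direction.

\begin{lemma}\label{wave}
\emph{(i)} We have $a+b=g^{-2}-3$, $(1+a)(1+b)=(1-g^2)^2/g^2$ and $R_c=(1-g^2)^3/g^4$. Moreover
\[0\le1-2g\le\delta/9,\qquad 1\le a+b\le1+\delta,\qquad 2\delta\le\eps^2 .\]

\emph{(ii)} Let $I$ be a critical rectangle and $k_I=(k_1,k_2)$. Then $\eps\le\min k_i^2$ if $|k_I|^2=b$, and $\eps\le3\min k_i^2$ if $|k_I|^2=a$. In both cases $b\le 2a$ and $\min(\cos^2\vt_I,\sin^2\vt_I)\ge2\eps/3$.

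\emph{(iii)} If $b\le2a$, then $a,b\in[a_*,2a_*]$, where $a_*=\frac{2^{1/3}-1}{2-2^{1/3}}=0.3512\ldots$, and
\[
\eps\le0.352,\quad \delta\le0.172\eps,\quad g\ge0.4966,\quad R_c\le7.03,\quad \tfrac12-a\le\tfrac12\eps,\quad b-\tfrac12\le0.59\eps .
\]
\end{lemma}
\begin{proof}
The case $a=b$ is immediate, so let $a<b$.

(i) Dividing $\mathcal R(b)-\mathcal R(a)=0$ by $b-a$ gives the first identity. The second follows from it, and the third from $R_c^2=\mathcal R(a)\mathcal R(b)$. The inequalities follow from $\delta=a+b-2g=(1+g)^2(1-2g)/g^2$ and $\eps^2=\delta(a+b+2g)$.

(ii) If $|k_I|^2=b$, apply \eqref{gap} to $(k_1,0)$ and $(0,k_2)$. This gives $k_i^2\le a$, hence $k_i^2\ge\eps$ and $b\le2a$. If $|k_I|^2=a$, say with $k_1\le k_2$, the point $(2k_1,k_2)$ gives $\eps\le3k_1^2$. The point $(2k_1,0)$ gives either $b\le4k_1^2\le2a$, or $4k_1^2\le a$ and so $b\le7a/4$. The bound on the angle follows from $a\le\frac12$ and $b<1$.

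(iii) The ratio $b/a$ decreases strictly with $a$ and equals $2$ at $a=a_*$. Also $\delta/\eps=(\sqrt b-\sqrt a)/(\sqrt b+\sqrt a)\le3-2\sqrt2$. Now use (i).
\end{proof}

Call a box \emph{regular} if its critical modes have a common wave number, or if $m=2$.

\begin{lemma}
The pairs $(L_1,L_2)$ that are not regular form a closed discrete subset of $(0,\infty)^2$.
\end{lemma}
\begin{proof}
Such a box has two critical modes of equal wave number and a third of a different wave number. The first two indices fix $L_1/L_2$. The third then fixes $b/a$, hence $a$, hence the box. On a compact set of boxes only finitely many indices can be critical.
\end{proof}

\section{Dynamic Transitions and Pattern Selection}
Let $\mu=4(R-R_c)/R_c$. By Lemma~\ref{pw} below, $G_s(\phi_I,\phi_J)$ is orthogonal to $\ker\cL$, so we may set $\Phi_{IJ}=(-\cL)^{-1}G_s(\phi_I,\phi_J)$. The transition is governed by the numbers
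\begin{equation}\label{defM}
\begin{aligned}
M_{II}&=-\tfrac4{R_c}\langle G_s(\phi_I,\Phi_{II}),\phi_I\rangle,\\
M_{IJ}&=-\tfrac4{R_c}\langle2G_s(\phi_J,\Phi_{IJ})+G_s(\phi_I,\Phi_{JJ}),\phi_I\rangle\qquad(I\ne J),
\end{aligned}
\end{equation}
through the truncated system
\begin{equation}\label{trunc}
\gamma_I\dot Y_I=Y_I\Big(1-\sum_JM_{IJ}Y_J^2\Big),\qquad\gamma_I=\frac{4(1+p)}{1+|k_I|^2}.
\end{equation}
To evaluate them, let $A=1+\rho$, $s=2(1+c)$, $\Gamma=4+\rho s$, and define
\begin{equation}\label{defh}
\kappa^\rho(c)=(1-c)^2\,\frac{\Gamma^2+2pA^2s+p^2As\Gamma}{\Gamma^3-A^3s},\qquad
h^\rho(1-c^2)=\kappa^\rho(c)+\kappa^\rho(-c).
\end{equation}
For two critical modes put
\[
S_1=\sin^2(\vt_I-\vt_J),\quad S_2=\sin^2(\vt_I+\vt_J),\quad S_I=\sin^22\vt_I,\quad \zeta=|\cos^2\vt_I-\cos^2\vt_J| .
\]
We shall show that, with $\rho=|k_I|^2$,
\begin{equation}\label{Mexp}
\begin{gathered}
M_{II}=1\ \text{ for a roll},\qquad M_{II}=1+\tfrac12h^\rho(S_I)\ \text{ for a rectangle},\\
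M_{IJ}=M_{JI}=1+\tfrac12h^\rho(S_1)+\tfrac12h^\rho(S_2)\quad\text{if }|k_I|=|k_J|,\ I\neq J .
\end{gathered}
\end{equation}

Consider nonzero steady states $\psi_n\to0$ at $R_n\downarrow R_c$. We shall see that, along a subsequence,
\begin{equation}\label{limit}
\psi_n=\sqrt{\mu_n}\sum_IY_I\phi_I+o(\sqrt{\mu_n})
\end{equation}
for a nonzero equilibrium $Y$ of \eqref{trunc}. The mode $I$ is \emph{active} if $Y_I\ne0$. We call $Y$ \emph{pure} if it has one active mode and \emph{mixed} otherwise. We call $Y$ a \emph{stable pattern} if it arises from steady states $\psi_n$ whose linearizations have no eigenvalue with positive real part. Finally, let
\[\Pr_*=\frac{72+4\sqrt{1419}}{73}=3.050\ldots,\qquad p_*=\frac1{\Pr_*}<\frac13 ,\]
so that $240p_*^2+144p_*=73$.

\subsection{The patterns that can be stable}
The first theorem needs no nondegeneracy assumption.

\begin{theorem}\label{thm1}
In a regular box, for any $\Pr>0$:
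\begin{itemize}
\item[i)] A stable pattern has at most two active modes.
\item[ii)] If it has two, then both are rectangles, $\zeta>4/5$, and $\Pr>\Pr_*$.
\end{itemize}
In particular, every stable pattern is pure if $\Pr\le\Pr_*$.
\end{theorem}

The second theorem lists the stable states.

\begin{theorem}\label{thm2}
Let the box be regular, and let $R-R_c>0$ be small.
\begin{itemize}
\item[i)] If $M_{JI}>M_{II}$ for all $J\ne I$, there are two asymptotically stable steady states $\pm\sqrt{\mu/M_{II}}\,\phi_I+o(\sqrt\mu)$.
\item[ii)] Suppose $M_{JI}<M_{II}$ and $M_{IJ}<M_{JJ}$, and put
\[(U_I,U_J)=\frac{(M_{JJ}-M_{IJ},\ M_{II}-M_{JI})}{M_{II}M_{JJ}-M_{IJ}M_{JI}} .\]
If $M_{KI}U_I+M_{KJ}U_J>1$ for every other critical $K$, there are four asymptotically stable steady states $\pm\sqrt{\mu U_I}\,\phi_I\pm\sqrt{\mu U_J}\,\phi_J+o(\sqrt\mu)$.
\item[iii)] If none of the comparisons in \emph{i)} and \emph{ii)} is an equality, there are no other stable patterns.
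\item[iv)] If the wave numbers are equal and all equilibria of \eqref{trunc} are hyperbolic, every solution starting near $0$ converges to a steady state.
\end{itemize}
\end{theorem}

\subsection{Sharpness of the threshold}

\begin{theorem}\label{thm3}
For every $\Pr>\Pr_*$ there are infinitely many boxes with two critical rectangles, $m=2$, in which exactly eight steady states bifurcate: four pure states, which are unstable, and four mixed states, which are asymptotically stable. There are such boxes with equal wave numbers and with different wave numbers. For $\Pr\ge6$, one of them is $L_1=L_2=\sqrt{202}$, with $I=(10,1)$ and $J=(1,10)$.
\end{theorem}

\begin{remark}
For two rectangles of equal wave number, the numbers called $a,e,f$ in \cite[Theorem 3]{SW} are a common positive multiple of $M_{II},M_{IJ},M_{JJ}$. So Theorem~\ref{thm3} realizes scenario ii) of that theorem, which the computations reported there did not find.
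\end{remark}

\section{Proof of the Main Theorems}
\subsection{Interaction of two plane waves}
Let $k\in O_I$ and $l\in O_J$. Put
\[q=k+l,\qquad Q=|q|^2,\qquad\Gamma=Q+4,\qquad D=\Gamma^3-R_cQ>0,\qquad d=k\cdot l .\]
If $q\ne0$, let $\mathbf n$ be a horizontal unit vector normal to $q$ and let $\tau=k\cdot\mathbf n$. Then $\tau^2Q=a_ka_l-d^2$.

\begin{lemma}\label{pw}
For $q\neq 0$, up to a gradient in the velocity,
\[-G_s(\phi_k,\phi_l)=\big(F\sin2z\,\mathbf e_3+iV(\cos2z-1)\mathbf n,\ E\sin2z\big)e^{iq\cdot\mathbf x},\]
where
\begin{gather*}
E=\tfrac12\sqrt{A_k/A_l}\,(1-d/a_k)+\tfrac12\sqrt{A_l/A_k}\,(1-d/a_l),\\
F=\frac{\sqrt{A_kA_l}}{2a_ka_l}\big(2a_ka_l-d(a_k+a_l)+4\tau^2\big),\qquad
V=\frac{\sqrt{A_kA_l}}{2a_ka_l}\,\tau(a_l-a_k).
\end{gather*}
Moreover $\frac2{R_c}\|G_s(\phi_k,\phi_l)\|_*^2=\kappa+\kappa^v$, where
\begin{equation}\label{kap}
\kappa=\frac{\Gamma^2E^2+2pQEF+p^2Q\Gamma F^2/R_c}{D},\qquad
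\kappa^v=\frac{2p^2V^2}{R_c}\Big(\frac1Q+\frac1{2\Gamma}\Big).
\end{equation}
For $q=0$ we have $G_s(\phi_k,\phi_l)=(0,-2\sin2z)$, and $\frac2{R_c}\|G_s\|_*^2=1$.
\end{lemma}
\begin{proof}
On $\phi_l$, advection by $\phi_k$ acts as $\sqrt{A_k}\,e^{ik\cdot\mathbf x}(-\frac d{a_k}\cos z+\sin z\,\partial_z)$. This gives $E$. After symmetrizing in $k,l$ and removing the factor $\frac{\sqrt{A_kA_l}}{2a_ka_l}e^{iq\cdot\mathbf x}$, the vertical momentum term is $(2a_ka_l-d(a_k+a_l))\sin2z$, and the horizontal term is
\[i\big[(a_k-d)l+(a_l-d)k\big]\cos2z-i\big[(a_k+d)l+(a_l+d)k\big].\]
The $\mathbf n$-component of each bracket is $\tau(a_l-a_k)$. The part of the first bracket along $q$ is $2\tau^2q$, and $2i\tau^2q\cos2z\,e^{iq\cdot\mathbf x}$ differs from $4\tau^2\sin2z\,e^{iq\cdot\mathbf x}\mathbf e_3$ by a gradient. The part of the second bracket along $q$ gives a gradient. For $q=0$ both brackets vanish and the vertical term is a gradient.

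On the $\mathbf n$-component, $\cL$ acts as $\Pr\,\Delta$, which gives $\kappa^v$. For the rest, let $W$ and $\Theta$ be the amplitudes of $w$ and $\theta$ in $(-\cL)^{-1}G_s$. They solve $-\Gamma^2W/Q+R_c\Theta=pF$ and $W-\Gamma\Theta=E$. Hence
\[W=-Q(p\Gamma F+R_cE)/D,\qquad\Theta=-(pQF+\Gamma^2E)/D .\]
Their contribution to $\|G_s\|_*^2$ is $-\frac12(pFW+R_cE\Theta)=\frac12R_c\kappa$.
\end{proof}

If $a_k=a_l=\rho$ and $d=\rho c$, then $V=0$, $E=1-c$ and $F=(1+\rho)^2(1-c)/\rho$. In this case $\kappa=\kappa^\rho(c)$.

\subsection{The reduced equations}
We use the center manifold theorem for semilinear parabolic equations with a parameter \cite{He,HI}. The manifold has any prescribed finite smoothness, contains all small steady states, and attracts nearby solutions with asymptotic phase. The stability of a small steady state is that of the reduced equation.

Write $\phi^c=\sum X_I\phi_I$. At $R=R_c$ the quadratic part of the manifold is $\Phi=(-\cL)^{-1}G(\phi^c,\phi^c)$. Projecting on $\phi_I$ and multiplying by $8/R_c$ gives
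\begin{equation}\label{red}
\gamma_I\dot X_I=\mu X_I+\tfrac8{R_c}\langle G_s(\phi^c,\Phi),\phi_I\rangle+O\big(|X|(|\mu|+|X|^2)(|\mu|+|X|)\big).
\end{equation}

\begin{lemma}\label{redlem}
In a regular box the cubic term in \eqref{red} is $-X_I\sum_JM_{IJ}X_J^2$. Formulas \eqref{Mexp} hold, and
\begin{equation}\label{quartic}
\sum_{I,J}M_{IJ}X_I^2X_J^2=\tfrac8{R_c}\|G(\phi^c,\phi^c)\|_*^2\ge|X|^4 .
\end{equation}
\end{lemma}
\begin{proof}
A cubic monomial requires four critical wave vectors with sum zero. If they have equal length, they form two opposite pairs, so only the monomials $X_IX_J^2$ occur in the equation for $X_I$. If $m=2$, any other monomial requires three vectors from one set, say $O_I$, and one from $O_J$. Each component of $k_J$ is then one or three times that of $k_I$. The lattice point $(k_I+k_J)/2$ contradicts \eqref{gap}. The coefficients are therefore those in \eqref{defM}.

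The equality in \eqref{quartic} follows from \eqref{skew}. Each $G_I=G(\phi_I,\phi_I)$ has horizontal mean $(0,-\sin2z)$, which gives the inequality. Comparing coefficients,
\begin{equation}\label{sym}
M_{II}=\tfrac8{R_c}\|G_I\|_*^2,\qquad
M_{IJ}+M_{JI}=\tfrac8{R_c}\big(\|G_s(\phi_I,\phi_J)\|_*^2+2\langle G_I,G_J\rangle_*\big).
\end{equation}
For a roll, $G_I$ equals its mean. For a rectangle with $k_I=(k_1,k_2)$, it has four further components, at $q=(\pm2k_1,0)$ and $(0,\pm2k_2)$. Each is one quarter of a plane wave term with $c=\pm\cos2\vt_I$. This gives $M_{II}$.

Call $I\neq J$ \emph{adjacent} if $k_I$ and $k_J$ share a nonzero component. If they are not adjacent, the sums $k+l$ with $k\in O_I$, $l\in O_J$ are distinct, and $G_I$, $G_J$ have only the mean in common. By Parseval's identity,
\begin{equation}\label{cross}
M_{IJ}+M_{JI}=2+\sum_{\pm,\pm}(\kappa+\kappa^v)\big(k_I,(\pm l_1,\pm l_2)\big),\qquad (l_1,l_2)=k_J .
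\end{equation}
The four cosines here are $\pm\cos(\vt_I-\vt_J)$ and $\pm\cos(\vt_I+\vt_J)$.

Modes of equal wave number are never adjacent. For them, the rule of opposite pairs shows that $M_{IJ}$ is the average over $O_I\times O_J$ of a plane wave coefficient depending on $(k,l)$. A horizontal reflection exchanges $k$ and $l$ and commutes with $\cL$ and $G$. So this coefficient is symmetric, $M_{IJ}=M_{JI}$, and \eqref{Mexp} follows.
\end{proof}

The theorems will follow from the sign of
\[\Lambda_{IJ}=M_{IJ}+M_{JI}-M_{II}-M_{JJ}.\]

\begin{proposition}\label{key}
Let $I\ne J$ be critical modes of a regular box. Then $\Lambda_{IJ}>0$, except possibly when both are rectangles, $\zeta>4/5$ and $p<p_*$.
\end{proposition}

The next three subsections prove this.

\subsection{Estimates for the interaction function}
Elementary trigonometry gives $S_1\le S_2$, $S_1S_2=\zeta^2$ and
\[\bar S:=\tfrac12(S_I+S_J)=S_1+S_2-2S_1S_2\le1-\zeta^2 .\]
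For a function $h$ on $[0,1]$ define
\[\Lambda[h]=h(S_1)+h(S_2)-\tfrac12h(S_I)-\tfrac12h(S_J).\]
For affine functions, $\Lambda[\ell_0+\ell_1S]=\ell_0+2\ell_1\zeta^2$.

\begin{lemma}\label{conc}
If $h$ is $C^1$ and concave with $h(0)=0$, then $\Lambda[h]\ge(h(1)+h'(1))\zeta^2$.
\end{lemma}
\begin{proof}
By concavity $\Lambda[h]\ge h(S_1)+h(S_2)-h(\bar S)$, the ratio $h(S)/S$ is nonincreasing, and $h'(1)\le h(1)$. If $0<S_2\le\frac12$, then $\bar S\ge S_2$, so
\[\Lambda[h]\ge(S_1+S_2-\bar S)\,h(\bar S)/\bar S\ge2h(1)\zeta^2 .\]
If $S_2>\frac12$, then $S_2-\bar S=S_1(2S_2-1)\ge0$, so
\begin{align*}
\Lambda[h]&\ge S_1h(1)+S_1(2S_2-1)h'(1)\\
&=(h(1)+h'(1))\zeta^2+S_1(1-S_2)(h(1)-h'(1)).
\end{align*}
The case $S_2=0$ is trivial.
\end{proof}

Write $h^\rho=h_0^\rho+ph_1^\rho+p^2h_2^\rho$, and similarly for $\kappa^\rho$. The superscript $\circ$ will stand for $\rho=\frac12$. From \eqref{defh},
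\begin{equation}\label{ends}
h^\rho(0)=1,\qquad h^\circ(1)=\frac{200+72p+120p^2}{473}.
\end{equation}
Thus $h^\circ(1)=\frac12$ exactly when $p=p_*$.

\begin{lemma}\label{hlem}
Let $a_*\le\rho\le2a_*$ and $\eta=\frac23(1+\rho)$, so that $0.9\le\eta\le1.135$.
\begin{itemize}
\item[(i)] $h_j^\rho$ lies between $\eta^{-1}h_j^\circ$ and $\eta^{e_j}h_j^\circ$, where $(e_0,e_1,e_2)=(0,2,1)$.
\item[(ii)] $\Lambda[h_1^\rho]\ge0$, $\Lambda[h_2^\rho]\ge0$ and $\Lambda[h_2^\circ]\ge\frac38\zeta^2$.
\item[(iii)] $0\le h_0^\circ-1+\frac{273}{473}S\le0.005S$, \ $\frac{72}{473}S\le h_1^\circ\le\frac9{32}S$, \ $\frac{120}{473}S\le h_2^\circ\le\frac38S$.
\item[(iv)] $\Lambda[h_0^\circ]\ge0.995-1.155\zeta^2$. At $p=p_*$ we have $h^\circ\le1$ and $\Lambda[h^\circ]\ge0.93(1-\zeta^2)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\xi=As/\Gamma\in[0,1]$ and $\lambda=A^3s/\Gamma^3\le0.182\xi$. Up to factors independent of $\rho$, the functions $\kappa_0^\rho,\kappa_1^\rho,\kappa_2^\rho$ are $(1-\lambda)^{-1}$ times $\Gamma^{-1}$, $A^2\Gamma^{-3}$, $A\Gamma^{-2}$. We have $A\partial_\rho\log\Gamma=\xi$ and
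\[A\partial_\rho\log(1-\lambda)^{-1}=\frac{3\lambda(1-\xi)}{1-\lambda}\in[0,\xi].\]
So $A\partial_\rho\log\kappa_j^\rho\in[-1,e_j]$. Integrate from $\rho=\frac12$.

(ii) Let $r=\rho/(2+\rho)$, so $0.149\le r\le2^{1/3}-1<0.26$. Let $\lambda_*=(1+r)^3/32\le1/16$. Then $\Gamma$ is a positive multiple of $1+rc$, and $\Gamma^3-A^3s$ is a positive multiple of $1+d_1c+d_2c^2+d_3c^3$, where
\[(d_1,d_2,d_3)=\frac{(3r-\lambda_*,\,3r^2,\,r^3)}{1-\lambda_*}.\]
These satisfy $2.75r\le d_1\le3r$, $3r^2\le d_2\le3.2r^2$ and $r^3\le d_3\le1.07r^3$. Take even parts in $c$ and put $t=c^2=1-S$. For $j=1,2$ we obtain $h_j^\rho(S)=h_j^\rho(1)\,Sf(t)$, where $f=N/P$ and
\begin{align*}
N&=(1-\varrho t)(1+d_2t)+(1-\varrho)t(d_1+d_3t)=1+N_1t+N_2t^2,\\
P&=(1+d_2t)^2-t(d_1+d_3t)^2=1-P_1t+P_2t^2-P_3t^3 .
\end{align*}
Here $\varrho=0$ for $j=1$ and $\varrho=r$ for $j=2$. The bounds on the $d_i$ give
\begin{gather*}
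1.75r\le N_1\le1,\qquad-3.2r^3\le N_2\le1.07r^3,\\
1.1r^2\le P_1\le3r^2,\qquad2.5r^4\le P_2\le4.8r^4,\qquad0\le P_3\le1.15r^6 .
\end{gather*}
Hence, on $[0,1]$,
\[N'\ge1.3r,\quad N''\le0.15r,\quad P''\ge0,\quad-0.203\le P'\le0,\quad0.79\le P\le1 .\]
It follows that $f'=(N'-fP')/P\ge1.3r$ and
\[f''=\frac{N''-2f'P'-fP''}{P}\le\frac{0.12+0.41}{0.79}\,f'<f' .\]
So $((1-t)f)''=(1-t)f''-2f'<0$, and $h_j^\rho$ is concave. Lemma~\ref{conc} gives
\[\Lambda[h_j^\rho]\ge h_j^\rho(1)\,(2-f'(0))\,\zeta^2,\qquad f'(0)=N_1+P_1<2 .\]
For $\rho=\frac12$ we have $r=\frac15$, $d_1=\frac{273}{473}$ and $d_2=\frac{60}{473}$. For $j=2$ this gives $f'(0)=d_1^2+\frac45d_1-d_2-\frac15<\frac12$, and $\frac32\cdot\frac{120}{473}>\frac38$.

(iii) The bounds on $h_1^\circ$ and $h_2^\circ$ follow from concavity, \eqref{ends}, and the slopes $\frac9{32}$ and $\frac38$ at $S=0$. For $h_0^\circ$, taking even parts in \eqref{defh} gives
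\[
h_0^\circ=\frac{200+273t}{473}+\frac{t(1-t)(212055+273048t-4368t^2)}{473\,(223729-17769t+1416t^2-16t^3)} .
\]
The last quadratic lies in $(0,480735]$, and the cubic is at least $207360$.

(iv) Let $\ell(S)=1-S+h^\circ(1)S$. By (iii), $\ell\le h^\circ\le\ell+\beta S$ with $\beta=0.005+0.13p+0.122p^2$. Hence
\[\Lambda[h^\circ]\ge\Lambda[\ell]-\beta\bar S\ge(1-\beta)(1-\zeta^2)+(2h^\circ(1)-1)\zeta^2 .\]
Now take $p=0$, and then $p=p_*$, where $\beta<0.07$.
\end{proof}

\subsection{Proof of Proposition \ref{key}: two rolls, or equal wave numbers}
For two rolls, $G_I=G_J$, so \eqref{sym} gives $\Lambda_{IJ}=\frac8{R_c}\|G_s(\phi_I,\phi_J)\|_*^2$. This is positive, because rolls are not adjacent and $E>0$ for a pair with $d\le0$.

From now on at least one mode is a rectangle, so Lemma~\ref{wave}(iii) applies. Say it is $I$, and let $\omega=\min(\cos^2\vt_I,\sin^2\vt_I)\in(0,\frac12]$. Then $S_2\ge\omega$ and $\zeta\le1-\omega$. By Lemma~\ref{wave}(ii),
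\begin{equation}\label{slack}
S_2\ge\tfrac23\eps,\qquad1-\zeta^2\ge\eps,\qquad\zeta<1 .
\end{equation}
Let $n\in\{0,1\}$ be the number of rolls among $I,J$. Lemma~\ref{hlem}(iv) gives
\begin{equation}\label{easy}
\Lambda[h_0^\circ]+\tfrac n2\ge0.25\qquad\text{if }n=1\text{ or }\zeta\le\tfrac45 .
\end{equation}

Suppose $|k_I|^2=|k_J|^2=\rho$. By \eqref{Mexp} and $h^\rho(0)=1$, we have $\Lambda_{IJ}=\Lambda[h^\rho]+\frac n2$. This is nondecreasing in $p$, by Lemma~\ref{hlem}(ii). Lemma~\ref{hlem}(i) gives
\[\Lambda[h_0^\circ]-\Lambda[h_0^\rho]\le\max\{2(1-\eta^{-1}),\,\eta^{-1}-1\}<0.24 .\]
So $\Lambda_{IJ}>0$ for all $p$ in the cases \eqref{easy}.

It remains to consider $p=p_*$. By Lemma~\ref{hlem}(i), (iii) and (iv), the difference $\Lambda[h^\circ]-\Lambda[h^\rho]$ is at most
\begin{align*}
&2(1-\eta^{-1})+\tfrac3{32}(\eta^2-1)+\tfrac1{24}(\eta-1)&&\text{if }\eta\ge1,\\
&\tfrac3{16}(1-\eta^2)+\tfrac1{12}(1-\eta)+\eta^{-1}-1&&\text{if }\eta\le1 .
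\end{align*}
Both expressions are at most $2.25|\eta-1|$, and $|\eta-1|\le0.4\eps$ by Lemma~\ref{wave}(iii). With \eqref{slack} we obtain
\[\Lambda_{IJ}\ge0.93(1-\zeta^2)-0.9\eps\ge0.03(1-\zeta^2)>0 .\]

\subsection{Proof of Proposition \ref{key}: different wave numbers}
Label the modes so that $k=k_I$ and $l=k_J$ have $|k|^2=a<b=|l|^2$.

\smallskip\noindent\emph{Step 1. Comparison of the cross terms with $h^\circ$.}
Take a pair from $O_I\times O_J$ with $d=gc$. Write its coefficient \eqref{kap} as $\kappa(c)=\kappa_0+p\kappa_1+p^2\kappa_2$, and set $\tilde h_j(1-c^2)=\kappa_j(c)+\kappa_j(-c)$. We claim that
\begin{equation}\label{comp}
\tilde h_0\ge h_0^\circ-0.34\delta,\qquad\tilde h_1\ge h_1^\circ-0.25\delta,\qquad\tilde h_2\ge h_2^\circ-(0.3+0.16S)\delta .
\end{equation}

Put $Q^\circ=1+c$ and $\nu=1/(2g)<1.007$. Then $Q=2gQ^\circ+\delta$, so
\[Q^\circ\le Q^\circ(1-\delta/9)+\delta\le Q\le Q^\circ+\delta .\]
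Substituting Lemma~\ref{wave}(i) in Lemma~\ref{pw} gives $F=C\tilde F$, with $C=(1-g^2)(1+g)/g^2$, and
\begin{align*}
E&=\nu(1-c)-c\,(2\nu+1)(\nu-1),\\
\tilde F&=(1-c)\Big(1-\frac{\delta}{(1+g)Q}\Big)-c\,\frac{\delta}{2(1+g)} .
\end{align*}
In each line the first term is non-negative, and the second has the form $-c\,\upsilon$ with $0\le\upsilon\le0.34\delta$. Also $1/(1+g)\le0.67$, and $Qc(1-c)\le0.401$ for $c>0$. Let $\chi=1$ if $c>0$ and $\chi=0$ otherwise. Multiplying out, we get
\begin{align*}
Z_0&:=E^2\ge(1-c)^2-0.18\chi\delta,\\
Z_1&:=QE\tilde F\ge Q^\circ(1-c)^2-0.28\chi\delta,\\
Z_2&:=Q\tilde F^2\ge(1-c)^2\big(Q^\circ(1-\delta/9)-0.34\delta\big)-0.28\chi\delta .
\end{align*}
Now $\kappa_j=W_jZ_j$, where
\[W_0=\Gamma^2/D,\qquad W_1=2C/D,\qquad W_2=C^2\Gamma/(R_cD).\]
Denote the values of these quantities at $a=b=\frac12$ by a superscript $\circ$. We have
\[\Gamma\le\Gamma^\circ(1+\delta/4),\qquad C\ge\tfrac92,\qquad\frac{C^2}{R_c}=\frac{1+g}{1-g}\ge3(1-0.15\delta).\]
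Write $D=\Gamma^3(1-\lambda)$. Then $\lambda\ge\lambda^\circ(1-\frac34\delta)$ and $\lambda^\circ\le\frac1{16}$, so $(1-\lambda^\circ)/(1-\lambda)\ge1-\delta/20$. Therefore
\[W_0\ge(1-0.3\delta)W_0^\circ,\qquad W_1\ge(1-0.8\delta)W_1^\circ,\qquad W_2\ge(1-0.7\delta)W_2^\circ .\]
For $c>0$ we have $W_0^\circ\le0.212$, $W_1\le0.08$ and $W_2^\circ\le0.127$. For all $c$ we have $W_2^\circ(1-c)^2\le\frac34\kappa_0^\circ$. Since $Z_0,Z_2\ge0$, summing over $\pm c$ gives
\begin{align*}
h_0^\circ-\tilde h_0&\le(0.3h_0^\circ+0.039)\delta,\qquad h_1^\circ-\tilde h_1\le(0.8h_1^\circ+0.023)\delta,\\
h_2^\circ-\tilde h_2&\le(0.812h_2^\circ+0.255h_0^\circ+0.036)\delta .
\end{align*}
Lemma~\ref{hlem}(iii) now gives \eqref{comp}.

\smallskip\noindent\emph{Step 2. A lower bound for $\Lambda_{IJ}$.}
Let $\tilde h=\tilde h_0+p\tilde h_1+p^2\tilde h_2$. We have
\begin{equation}\label{gain}
\Lambda_{IJ}\ge\tilde h(S_1)+\tilde h(S_2)-\tfrac12h^a(S_I)-\tfrac12h^b(S_J)+\tfrac n2+\mathcal G,
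\end{equation}
with $\mathcal G\ge0$ defined as follows.

If $I,J$ are not adjacent, use \eqref{cross} and keep only the vorticity term of the pair $(k,-l)$. For this pair $Q=|l-k|^2$ and $\tau^2=g^2S_1/Q$. Since $A_kA_l/(R_cg^4)=1/(g^2(1-g^2))\ge16/3$, we may take
\[\mathcal G=p^2T,\qquad T=\frac{8\eps^2\tau^2}{3Q}.\]

If $I,J$ are adjacent, say $k_1=l_1\ne0$, each wave vector $q=(0,\pm k_2\pm l_2)$ arises from two pairs that are mirror images in $x$. Their $E$ and $F$ terms add, and their $V$ terms cancel. So in \eqref{cross} the term $\kappa+\kappa^v$ is replaced by $2\kappa$ for the two pairs $(k,(-l_1,\pm l_2))$. There is also a possible contribution to $\langle G_I,G_J\rangle_*$ from $q=(\pm2k_1,0)$. It is non-negative, because $E,F\ge0$ for equal wave numbers and the form \eqref{kap} has positive coefficients. We may therefore take
\[\mathcal G=\kappa\big(k,(-l_1,l_2)\big)+\kappa\big(k,(-l_1,-l_2)\big).\]

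For the terms $h^a$ and $h^b$ we use Lemma~\ref{hlem}(i), (iii). By Lemma~\ref{wave}(iii), $\eta^{-1}-1\le0.4\eps$ at $\rho=a$, while $\eta-1\le0.4\eps$ and $\eta^2-1\le0.84\eps$ at $\rho=b$. Replacing $h^a$ and $h^b$ by $h^\circ$ in \eqref{gain} thus costs at most $\eps(0.2+0.24p\bar S+0.15p^2\bar S)$. Put $\sigma=S_1+S_2$. Using \eqref{comp} and $\delta\le\min(0.172\eps,\eps^2/2)$, we arrive at
\begin{gather}
\Lambda_{IJ}\ge\Lambda[h^\circ]+\tfrac n2+\mathcal G-\mathcal E,\label{master}\\
\mathcal E=0.32\eps+p\,(0.24\eps\bar S+0.25\eps^2)+p^2\big(0.15\eps\bar S+(0.3+0.08\sigma)\eps^2\big).\notag
\end{gather}

\smallskip\noindent\emph{Step 3. Modes that are not adjacent.}
As $\bar S$ is affine in $S_1\in[0,S_2]$, we have $\bar S\le\max\{S_2,2S_2(1-S_2)\}\le\sqrt{S_2}$. By \eqref{slack}, $\eps\le0.73\sqrt{S_2}$. Hence
\[\mathcal E\le\eps\big(0.32+(0.43p+0.49p^2)\sqrt{S_2}\big).\]
For $p\le p_*$ this is less than $0.19$. Since $\Lambda[h^\circ]\ge\Lambda[h_0^\circ]$, we get $\Lambda_{IJ}>0$ in the cases \eqref{easy}.

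For $p\ge p_*$ we need the vorticity term. We claim that
\begin{equation}\label{vort}
\tfrac38\zeta^2+T\ge0.7\eps\sqrt{S_2}.
\end{equation}
If $4\tau^2\ge0.7$, the arithmetic--geometric mean inequality gives
\[\tfrac38S_1S_2+T\ge2\eps\sqrt{S_2}\,\tau^2/g\ge4\tau^2\eps\sqrt{S_2},\]
as required. This is always the case when $J$ is a roll. Indeed, then $S_1=S_2\ge\frac23\eps$ and $Q\le\delta+S_1\le1.26S_1$, so $4\tau^2\ge4g^2/1.26>0.7$.

Suppose then that $J$ is a rectangle and $4\tau^2<0.7$. The components of $q=l-k$ cannot both be positive, since $(l_1,k_2)$ would contradict \eqref{gap}. They cannot both be negative, since $b>a$. So
\[|\tau|\,|q|=l_1|q_2|+l_2|q_1|\ge|q|\min l_i ,\]
and $\tau^2\ge\eps$ by Lemma~\ref{wave}(ii). Next, $Q|k+l|^2=\eps^2+4\tau^2Q$ and $|k+l|^2\ge a+b\ge1$. Hence $\eps^2/Q\ge0.3$ and $T\ge0.8\tau^2\ge0.8\eps$. This proves \eqref{vort}.

By Lemma~\ref{hlem}(ii), (iv) and \eqref{slack}, for $p\ge p_*$,
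\[\Lambda[h^\circ]\ge0.93\eps+\tfrac38(p^2-p_*^2)\zeta^2 .\]
Combining this with \eqref{master}, \eqref{vort} and $p_*^2<\frac19$ gives
\[\Lambda_{IJ}\ge\eps\big(0.61+\sqrt{S_2}\,(0.21p^2-0.43p-0.08)\big)\ge0.3\eps>0 .\]

\smallskip\noindent\emph{Step 4. Adjacent modes.}
Here $k_1=l_1\ne0$ and $l_2>k_2$. So $J$ is a rectangle and $\eps\le\min(k_1^2,l_2^2)$. We have $\zeta=k_1^2\eps/(ab)\le\eps/b\le\frac12$, whence $\Lambda[h^\circ]\ge0.7$ for all $p$. Also
\[\sigma=\frac{2k_1^2(k_2^2+l_2^2)}{g^2}=\frac{2(k_1^2l_2^2+k_2^2l_1^2)}{ab}\ge\frac{2\eps}b\ge2.8\eps,\qquad\bar S\le\sigma\le1+\zeta^2\le1.25 .\]
Therefore
\[\mathcal E\le0.32\eps+\eps\sigma(0.33p+0.29p^2).\]

For the two pairs in $\mathcal G$ we have $\tau^2=k_1^2$ and
\[d=\pm k_2l_2-k_1^2\le\tfrac12(a+b)-2k_1^2\le a .\]
Thus $E\ge0$, and
\[2ab-d(a+b)+4\tau^2\ge2k_1^2(a+b)-\tfrac12\eps^2+4k_1^2\ge5.82k_1^2 .\]
Their two values of $Q$ add up to $2(k_2^2+l_2^2)=g^2\sigma/k_1^2$. This sum also equals $2(a+b)-4k_1^2\le2$. For $Q\le2$ we have $\Gamma/D\ge\Gamma/(\Gamma^3-\frac{27}4Q)\ge\frac4{135}$. Keeping only the $p^2$ term of \eqref{kap},
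\[\mathcal G\ge p^2\cdot\frac4{135}\cdot\frac{5.82^2k_1^4}{4g^2(1-g^2)}\cdot\frac{g^2\sigma}{k_1^2}\ge0.33p^2\eps\sigma .\]
Since $\eps\sigma\le0.44$, inequality \eqref{master} gives, for every $p$,
\[\Lambda_{IJ}\ge0.7-0.12+\eps\sigma(0.04p^2-0.33p)\ge0.58-0.31>0 .\]
This completes the proof of Proposition~\ref{key}.\qed

\subsection{Proof of Theorem \ref{thm1}}
Let $X\ne0$ be a small steady state of \eqref{red} with $\mu>0$ small. Multiplying by $X_I$, summing, and using \eqref{quartic} shows that $|X|^2/\mu$ is bounded above and below by positive constants. Under the scaling $X=\sqrt\mu\,Y$, $t\mapsto\mu t$, the system \eqref{red} converges to \eqref{trunc} in $C^1$ on bounded sets. This proves \eqref{limit}. It also shows that the Jacobian of \eqref{trunc} at a stable pattern has no eigenvalue with positive real part.

At an equilibrium $Y$ this Jacobian is block diagonal. Each inactive mode $K$ contributes the eigenvalue
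\begin{equation}\label{inv}
\gamma_K^{-1}\Big(1-\sum_JM_{KJ}Y_J^2\Big).
\end{equation}
The block of the active modes is $(-2\gamma_I^{-1}Y_IM_{IJ}Y_J)_{I,J}$. We claim that it has a positive eigenvalue if $\Lambda_{IJ}>0$ for two active modes $I,J$.

If the wave numbers are equal, $M$ is symmetric and the $\gamma_I$ coincide. The quadratic form of $M$ takes the value $-\Lambda_{IJ}<0$ on the difference of the $I$th and $J$th unit vectors. The claim follows from Sylvester's law of inertia.

If only $I$ and $J$ are active, subtracting their equilibrium equations gives
\begin{equation}\label{two}
(M_{JI}-M_{II})Y_I^2=(M_{IJ}-M_{JJ})Y_J^2 .
\end{equation}
The two differences have the same sign, and their sum is $\Lambda_{IJ}$. So both are positive, and the block has negative determinant. This proves the claim for $m=2$.

By Proposition~\ref{key}, any two active modes of a stable pattern are rectangles with $\zeta>4/5$, and $p<p_*$. Three numbers $\cos^2\vt_I$ in $[0,1]$ cannot differ pairwise by more than $4/5$. So there are at most two active modes.\qed

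\subsection{Proof of Theorem \ref{thm2}}
A pure equilibrium has $Y_I^2=1/M_{II}$. Its eigenvalues are $-2/\gamma_I$ and $(1-M_{JI}/M_{II})/\gamma_J$ for $J\ne I$.

For an equilibrium with two active modes, the differences in \eqref{two} have the same sign. If they are positive, the equilibrium is unstable. Suppose they are negative. Since $M_{IJ}+M_{JI}>0$ by \eqref{sym} and \eqref{cross} or Step 2, at least one of $M_{IJ},M_{JI}$ is positive. Hence $M_{II}M_{JJ}>M_{IJ}M_{JI}$. The equilibria then exist, with $(Y_I^2,Y_J^2)=(U_I,U_J)$, and the active block has positive determinant and negative trace. The other eigenvalues are given by \eqref{inv}. Parts i)--iii) follow from the implicit function theorem and Theorem~\ref{thm1}.

For iv), note that \eqref{trunc} is a gradient system, with potential a positive multiple of $-\frac12|Y|^2+\frac14\sum M_{IJ}Y_I^2Y_J^2$. By \eqref{quartic}, small solutions of \eqref{red} enter a fixed ball in the variable $Y$. The equilibria of \eqref{trunc} are finite in number and persist for small $\mu$. Move the perturbed equilibria back to the original ones by a diffeomorphism that tends to the identity in $C^2$. The new vector field differs from the gradient field by $o(1)$ times the distance to the set of equilibria. By hyperbolicity, this is less than half the length of the gradient field. So the potential remains a strict Lyapunov function, and every small solution on the center manifold converges to a steady state. The other solutions near $0$ do so by asymptotic phase.\qed

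\subsection{Proof of Theorem \ref{thm3}}
For an integer $N\ge2$, put $N'=N^2-1$ and choose
\[L_1^{-2}=\frac{N'^2-1}{2(N^2N'^2-1)},\qquad L_2^{-2}=\frac{N^2-1}{2(N^2N'^2-1)} .\]
Then $I=(N,1)$ and $J=(1,N')$ satisfy $|k_I|^2=|k_J|^2=\frac12$. The critical pairs $(i,j)$ are thus the solutions of
\[(N'^2-1)i^2+(N^2-1)j^2=N^2N'^2-1 .\]
This equation forces $i\le N$ and $i^2\equiv1\pmod{N^2-1}$. So $i=1$ or $i=N$, and $m=2$.

As $N\to\infty$ we have $\vt_I\to0$ and $\vt_J\to\pi/2$. By \eqref{Mexp} and \eqref{ends},
\[M_{II},\,M_{JJ}\to\tfrac32,\qquad M_{IJ}=M_{JI}\to1+h^\circ(1).\]
If $p<p_*$, then $h^\circ(1)<\frac12$. So $M_{JI}<M_{II}$ and $M_{IJ}<M_{JJ}$ for all large $N$. By the proof of Theorem~\ref{thm2}, the system \eqref{trunc} then has exactly eight nonzero equilibria: four pure saddles and four mixed sinks. Each gives exactly one branch of steady states, with the same stability.

The numbers $|k_I|^2$ and $|k_J|^2$ are independent linear functions of $(L_1^{-2},L_2^{-2})$. So there are arbitrarily close boxes with $|k_I|^2<\frac12<|k_J|^2$ and $\mathcal R(|k_I|^2)=\mathcal R(|k_J|^2)$. No other mode becomes critical, and the coefficients \eqref{defM} vary continuously. This gives the examples with different wave numbers.

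Finally let $L_1=L_2=\sqrt{202}$. The critical pairs solve $i^2+j^2=101$, so they are $(10,1)$ and $(1,10)$. Here $M_{II}=M_{JJ}$, $S_2=1$, $S_1=(99/101)^2$ and $S_I=S_J=1-S_1$. By Lemma~\ref{hlem}(iii) and \eqref{ends},
\begin{align*}
2(M_{IJ}-M_{II})&=h^\circ(1)+h^\circ(S_1)-h^\circ(1-S_1)\\
&\le1.005-\tfrac{546}{473}S_1+\big(\tfrac{72}{473}+\tfrac9{32}\big)p+\big(\tfrac{120}{473}+\tfrac38\big)p^2\\
&\le-0.104+0.434p+0.629p^2 .
\end{align*}
This is negative for $p\le1/6$.\qed

\section{Physical Remarks}
\subsection{The origin of the threshold}
An elongated rectangle is a roll pattern whose amplitude varies like a cosine along the roll axis. This modulation raises the self-interaction coefficient from $1$ to nearly $3/2$. Two such patterns at right angles interact with a coefficient close to $1+h^\circ(1)$, which increases with $1/\Pr$. They can coexist when $h^\circ(1)<1/2$, that is, when $\Pr>\Pr_*$. There is no conflict with the preference for rolls in \cite{SLB}, since no roll is critical in the boxes of Theorem~\ref{thm3}.

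\subsection{Air and water}
For air ($\Pr\approx0.7$) and for liquid metals, all stable patterns in regular boxes are pure. For water at room temperature ($\Pr\approx7$), in the square box of aspect ratio $L=\sqrt{202}\approx14.2$, all stable patterns are mixed. To leading order their vertical velocity is proportional to
\[\Big(\cos\frac{10x}L\cos\frac yL\pm\cos\frac xL\cos\frac{10y}L\Big)\sin z .\]
These states are hyperbolic. For a fixed $R$ slightly above $R_c$, they therefore persist on an open set of boxes.

\subsection{Different wave numbers}
Vertical vorticity always adds a non-negative term to $\Lambda_{IJ}$, so it acts against the coexistence of two modes. Stable mixed rolls at small Prandtl number are known in two dimensions \cite{BO,SSW}. They do not contradict Theorem~\ref{thm1}, which concerns free-slip walls and modes that become critical at exactly the same Rayleigh number.

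\section{Conclusions}
For every free-slip box outside a discrete set, and for every Prandtl number, we have shown the following.
\begin{itemize}
\item[1)] A pattern that is stable at onset has at most two active modes, however many modes are critical.
\item[2)] A stable mixed pattern consists of two rectangles elongated in perpendicular directions.
\item[3)] No such pattern exists for $\Pr\le\Pr_*$. For each $\Pr>\Pr_*$ there are boxes in which no other pattern is stable.
\end{itemize}
The results are local: the interval of Rayleigh numbers on which they apply depends on the box and on $\Pr$, and the words pure and mixed refer to the leading order of the solution. The isolated boxes with three or more critical modes and two different wave numbers are not treated here.

\end{document}
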